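\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sat}{{\rm sat}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}_2}
\newcommand{\Po}{\mathcal{P}}

\begin{document}
\title{Short proofs of bounds for induced poset saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite poset $\Po$, let $\sat^*(n,\Po)$ be the least size of a family of subsets of $[n]$ that is maximal with no induced copy of $\Po$. Martin, Smith, and Walker showed that $\sat^*(n,\D)\geq\sqrt n$ for the diamond and that $\sat^*(n,\A_{k+1})\geq(1-1/\log_2k)\,kn/\log_2k$ for the antichain on $k+1$ points and large $n$.

We prove the first bound by one substitution, with no cases, and the second by one double count, with no rearranging of chains. We also give short proofs of two later strengthenings. The equality $\sat^*(n,\D)=n+1$ of Ivan and Jaffe takes about a page of elementary linear algebra. The bound $\sat^*(n,\A_{k+1})\geq kn-O(k\log k)$ of Bastide, Groenland, Jacob, and Johnston follows from an exchange argument.
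\end{abstract}

\maketitle

\section{Introduction}

The \emph{Boolean lattice} $\B_n$ is the set of subsets of $[n]=\{1,\ldots,n\}$ under inclusion. We reserve $\subset$ for proper inclusion, write $X\parallel Y$ when neither set contains the other, and abbreviate $X\cup\{i\}$ and $X\setminus\{i\}$ to $X+i$ and $X-i$. An \emph{induced copy} of a poset $\Po$ is a family of sets that is isomorphic to $\Po$ when ordered by inclusion.

Two posets concern us. A copy of the \emph{antichain} $\A_{k+1}$ consists of $k+1$ pairwise incomparable sets. A copy of the \emph{diamond} $\D$ consists of a \emph{bottom} $S$, two \emph{sides} $T,T'$, and a \emph{top} $U$ with
\begin{equation}\label{eq:diamond}
S\subseteq T\subseteq U,\qquad S\subseteq T'\subseteq U,\qquad T\parallel T'.
\end{equation}
The last condition forces all the inclusions to be proper, so we never have to check that the four sets are distinct.

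Saturation problems ask how small a maximal structure avoiding a given pattern can be. They were studied for graphs by Erd\H{o}s, Hajnal, and Moon~\cite{EHM} and brought to posets by Gerbner et al.~\cite{Gerbner}. We work with the induced version.

\begin{defn}[Ferrara et al.~\cite{Ferrara}]
A family $\F\subseteq\B_n$ is \emph{induced-$\Po$-saturated} if it has no induced copy of $\Po$, while $\F\cup\{X\}$ has one for each $X\in\B_n\setminus\F$. The least size of such a family is $\sat^*(n,\Po)$.
\end{defn}

The lower bounds in~\cite{Ferrara} were $\log_2n$ for the diamond and $3n-1$ for $\A_{k+1}$ with $n>k\geq3$. The two main theorems of Martin, Smith, and Walker improved on these.

\begin{thm}[Martin, Smith, Walker~\cite{MSW}]\label{thm:diamond}
Every $n\geq1$ satisfies $\sat^*(n,\D)\geq\lceil\sqrt n\,\rceil$.
\end{thm}

\begin{thm}[Martin, Smith, Walker~\cite{MSW}]\label{thm:antichain}
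If $k\geq3$ and $n$ is large enough in terms of $k$, then
\[\sat^*(n,\A_{k+1})\geq\left(1-\frac1{\log_2k}\right)\frac{kn}{\log_2k}.\]
\end{thm}

Ivan~\cite{Ivan} improved Theorem~\ref{thm:diamond} by a constant factor. Ivan and Jaffe then proved a linear bound~\cite{IJlinear}, and later the exact value.

\begin{thm}[Ivan, Jaffe~\cite{IJexact}]\label{thm:exact}
Every $n\geq1$ satisfies $\sat^*(n,\D)=n+1$.
\end{thm}

Bastide et al.\ found a formula for $\sat^*(n,\A_{k+1})$ when $n$ is large. The following consequence of their work has the right leading term, since a saturated family has at most $k$ sets of each size.

\begin{thm}[Bastide, Groenland, Jacob, Johnston~\cite{BGJJ}]\label{thm:sharp}
Let $k\geq3$ and let $d$ be the largest integer with $\binom d{\lfloor d/2\rfloor}\leq k-1$. Then $\sat^*(n,\A_{k+1})\geq k(n+1-2d)$ for all $n$.
\end{thm}

Our purpose is to simplify the proofs of Theorems~\ref{thm:diamond} and~\ref{thm:antichain}, both as stated and in the stronger forms of Theorems~\ref{thm:exact} and~\ref{thm:sharp}. None of the four statements is new. The main new ingredients are a weighting argument for the diamond and an edge count for the antichain. Dilworth's theorem is the only result we use without proof.

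Section~\ref{sec:diamond} treats Theorems~\ref{thm:diamond} and~\ref{thm:exact}, and Section~\ref{sec:antichain} treats Theorems~\ref{thm:antichain} and~\ref{thm:sharp}. That section ends by recovering the range $n\geq\log_2^3k$ stated in~\cite{MSW} for Theorem~\ref{thm:antichain}.

\section{Induced-$\D$-saturated families}\label{sec:diamond}

Fix an induced-$\D$-saturated family $\F$ in $\B_n$, and call its sets \emph{members}. Every other set forms a diamond with three members. In particular, each $i\in[n]$ lies in a member: either $\{i\}$ is one, or $\{i\}$ belongs to a diamond and is too small to be its top.

The next lemma and the choice of $F$ in its proof come from~\cite{MSW}, where each possible position of $F-i$ in a diamond is examined in turn. The shortest earlier proof we know is that of \c{C}i\c{c}eksiz et al.~\cite{CFLS}, which covers the posets with the unique cover twin property of~\cite{Ferrara}. It substitutes $F$ for $F-i$ when $F$ is not already in the copy, and argues separately when it is. By~\eqref{eq:diamond}, the substitution alone is enough.

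\begin{lem}\label{lem:pair}
For each $i\in[n]$ there are members $F,G$ with $F\setminus G=\{i\}$.
\end{lem}

\begin{proof}
Let $F$ be a smallest member containing $i$, and suppose there is no such $G$. Then every member containing $F-i$ contains $F$. In particular $F-i\notin\F$, so $F-i$ forms a diamond with three members. By the choice of $F$, a member incomparable with $F-i$ is incomparable with $F$. Substituting $F$ for $F-i$ therefore preserves~\eqref{eq:diamond} and gives a diamond in $\F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
Different elements $i$ give different ordered pairs $(F,G)$, so $|\F|^2\geq n$.
\end{proof}

To reach $n+1$ we count dimensions instead of pairs. A \emph{weighting} is a function $w:[n]\to\mathbb R$, and the \emph{weight} of a set $X$ is $w(X)=\sum_{i\in X}w(i)$.

As in~\cite{IJexact}, we distinguish the elements that lie in a minimal member from those that do not. Part~(1) below is due to Ivan~\cite{Ivan}, and we include a short proof. Part~(2) replaces the construction of nested families in~\cite{IJexact}. The device of splitting the ground set by the signs of a null vector comes from Seymour's bound on minimal non-2-colorable hypergraphs~\cite{Seymour}; see~\cite{AL} for the related lemma of Tarsi.

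\begin{lem}\label{lem:weights}
Let $i\in[n]$.
\begin{enumerate}
\item If $i$ lies in no minimal member, then $F$ and $F+i$ are both members for some set $F$ with $i\notin F$.
\item If $i$ lies in a minimal member, then $w(i)=0$ for every weighting $w$ under which all minimal members and all non-maximal members have weight $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Some member contains $i$, and a minimal member below it does not. So we can choose members $F\subset G$ with $i\in G\setminus F$ and $|F|$ as large as possible. Suppose $F+i\notin\F$, and take a diamond that it creates. It is neither the bottom nor the top, as $F$ or $G$ could then replace it. So it is a side. Let $S$ be the bottom, $T$ the other side, and $U$ the top.

We may take $S$ to be a minimal member, so $i\notin S$ and $S\subseteq F$. Now $F$ and $T$ both lie between $S$ and $U$, and hence are comparable. Since $T\parallel F+i$, this forces $F\subset T$ and $i\notin T$. The pair $T\subset U$ contradicts the choice of $F$.

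(2) Changing the sign of $w$ if necessary, assume $w([n])\geq0$. Let $P$ and $N$ be the sets of elements of positive and of negative weight. A set of weight $0$ that misses $N$ also misses $P$. A set of weight $0$ that contains $P$ also contains $N$, because its complement has nonnegative weight and misses $P$.

Suppose $w(i)\neq0$ and $i$ lies in the minimal member $A$. Then $A$ meets $N$. Put
\[X=(A\cup P)\setminus N.\]
A minimal member inside $X$ would miss $N$, hence also $P$, and so would lie in $A\setminus N\subset A$, which is impossible. Thus $X$ contains no member, and it must be the bottom of a diamond whose sides $T,T'$ and top $U$ are members. The sides are not maximal, so they have weight $0$. They contain $P$, hence $N$, and hence $A\subseteq X\cup N$. Then $A,T,T',U$ is a diamond in $\F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
A maximal chain is saturated: any other set forms a diamond with $\emptyset$, $[n]$, and the set of its own size in the chain. This gives the upper bound.

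By Lemma~\ref{lem:weights}, only the zero weighting gives every member weight $0$. Fewer than $n$ homogeneous linear equations in $n$ unknowns have a nonzero solution, so $\F$ has at least $n$ nonempty members. If $\emptyset\in\F$, we are done.

Otherwise $\emptyset$ is the bottom of a diamond. Let $U$ be a maximal member containing its top, so that $U$ is not minimal and $|U|\geq2$. If $|\F|\leq n$, some nonzero weighting $w$ gives weight $0$ to every member other than $U$. Whenever $w(i)\neq0$, Lemma~\ref{lem:weights} supplies members $F$ and $F+i$ of different weights. As $U$ is maximal, $F+i=U$, and so $w(i)=w(U)$.

All nonzero values $w(i)$ are therefore equal, so an element $i$ of nonzero weight lies in no member except $U$. But then $\{i\}$ contains no member, so it is the bottom of a diamond, and $i$ lies in three members. This contradiction shows that $|\F|\geq n+1$.
\end{proof}

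\section{Induced-$\A_{k+1}$-saturated families}\label{sec:antichain}

Like the arguments in~\cite{Ferrara,MSW,BGJJ}, ours begin with a chain partition.

\begin{thm}[Dilworth~\cite{Dilworth}]
A finite poset with no antichain of size $k+1$ can be partitioned into at most $k$ chains.
\end{thm}

Let $\F$ be induced-$\A_{k+1}$-saturated in $\B_n$, where $\binom n{\lfloor n/2\rfloor}\geq k$. If fewer than $k$ chains covered $\F$, saturation would force $\F=\B_n$, which needs at least $k$ chains. So $\F$ has a partition into exactly $k$ nonempty chains. A union of $k$ chains contains no $\A_{k+1}$, so for every such partition,
\begin{equation}\label{eq:insert}
\text{a set comparable with every set of one chain belongs to $\F$.}
\end{equation}

The earlier proofs now rearrange the chains. In~\cite{MSW} sets are moved between chains until no gap is wide, and in~\cite{BGJJ} the chains are rerouted by a generalization of the Lehman--Ron theorem~\cite{LR}. For Theorem~\ref{thm:antichain}, an arbitrary partition will do.

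An \emph{edge} of a family is a pair $X\subset X+i$ of its sets. We need the following standard form of the edge-isoperimetric inequality for the cube (see~\cite{Harper,Hart}).

\begin{lem}\label{lem:edges}
A family of $m\geq1$ sets has at most $\frac12m\log_2m$ edges.
\end{lem}

\begin{proof}
The case $m=1$ is clear. Otherwise split the family, by membership of a suitable element, into parts of sizes $1\leq a\leq b$. At most $a$ edges join the parts, so by induction there are at most $\frac12\log_2(4^aa^ab^b)$ edges in all. Finally, $4^aa^ab^b=(4ab)^ab^{b-a}\leq m^{2a}m^{b-a}=m^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:antichain}]
Let $n\geq k$ and partition $\F$ into $k$ chains. Consider one of them, $\C$, with least set $A$. By~\eqref{eq:insert} the singletons in $A$ belong to $\F$, so $|A|\leq k$. For each $i\notin A$, let $X$ be the largest set of $\C$ that omits $i$. Then $X+i\in\F$ by~\eqref{eq:insert}. The edge $X\subset X+i$ determines both $\C$ and $i$, so $\F$ has at least $k(n-k)$ edges.

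On the other hand, let $m_r$ be the number of sets in $\F$ of size $r-1$ or $r$. Sets of equal size form an antichain, so $m_r\leq2k$. Applying Lemma~\ref{lem:edges} for each $r$ gives
\[k(n-k)\leq\sum_{r=1}^n\tfrac12m_r\log_2(2k)\leq|\F|\log_2(2k).\]
With $L=\log_2k$, this says $|\F|\geq k(n-k)/(L+1)$. The right side is at least $(1-1/L)kn/L$ once $n\geq kL^2$.
\end{proof}

Removing the logarithm does call for a good partition. Define the \emph{span} of a partition to be the sum of $|\max\C|-|\min\C|$ over its chains $\C$.

Partitions into chains that skip no size were obtained by Duffus, Howard, and Leader~\cite{DHL} for convex families, and in~\cite{BGJJ} for saturated ones. The alternating walk along one coordinate used below appears in Chakrabarty and Seshadhri's proof of the Lehman--Ron theorem~\cite{CS}. We run it directly on a partition of least span, which avoids flows, cuts, and induction on layers.

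\begin{lem}\label{lem:skipless}
In a partition of $\F$ into $k$ chains with least span, consecutive sets of each chain differ by one element.
\end{lem}

\begin{proof}
Describe a partition by its \emph{links} $X\to Y$, where $Y$ directly follows $X$ in a chain. Fix $i$, and call a link $A\to B$ a \emph{jump} if $A\subset A+i\subset B$. We must show that there is no jump.

Given a jump $A\to B$, both $A+i$ and $B-i$ lie in $\F$ by~\eqref{eq:insert}. There is a link $A+i\to B'$, since otherwise replacing $A\to B$ by $A+i\to B$ would lower the span. Dually, there is a link $A'\to B-i$. So we may make either of two exchanges:
\begin{align*}
\text{up:}\quad&\{A\to B,\ A+i\to B'\}\ \text{ becomes }\ \{A\to B',\ A+i\to B\},\\
\text{down:}\quad&\{A\to B,\ A'\to B-i\}\ \text{ becomes }\ \{A'\to B,\ A\to B-i\}.
\end{align*}
Neither changes which sets begin or end a chain, so the result is again a partition into $k$ chains with least span. In each case the first new link is a jump. Call the second new link \emph{marked}.

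From a jump $A_0\to B_0$ we can thus alternate up and down exchanges forever, obtaining jumps $A_0\to B_1$, $A_1\to B_1$, $A_1\to B_2$, and so on. The marked links are $A_h+i\to B_h$ and $A_h\to B_{h+1}-i$. Every $B_h$ contains $i$ and no $A_h$ does. We show by induction that no marked link is ever removed and that $B_0,A_0,B_1,A_1,\ldots$ are distinct, which is absurd as $\F$ is finite.

Apart from the jump, the up exchange producing $B_j$ removes only the link $A_{j-1}+i\to B_j$. This link is unmarked, because $A_{j-1}$ differs from the earlier $A_h$. Each earlier $B_h$ is entered by the jump or by a marked link, so $B_j$ is new. Likewise, the link $A_j\to B_j-i$ removed by the next down exchange is unmarked, because $B_j$ is new. The link leaving each earlier $A_h$ is the jump or is marked, so $A_j$ is new.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The bound is trivial for $n\leq d$. For $n>d$, take the partition of Lemma~\ref{lem:skipless}. If a chain begins at a set of size $a\geq1$, then by~\eqref{eq:insert} the other $k-1$ chains cover all proper subsets of that set. Hence $\binom a{\lfloor a/2\rfloor}\leq k-1$, and $a\leq d$. Dually, each chain ends at a set of size at least $n-d$. Since no size is skipped, each of the $k$ chains has at least $n+1-2d$ sets.
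\end{proof}

It remains to check the bound of Theorem~\ref{thm:antichain} for all $n\geq L^3$, where $L=\log_2k$. Since $(1-1/L)/L\leq1/4$, Theorem~\ref{thm:sharp} gives it whenever $3n\geq8d-4$. For $k=3$ we have $d=2$ and $n\geq4$, and for $k=4$ we have $d=3$ and $n\geq8$. For $k\geq5$ we have $3L^2\geq16$, and $2^{d/2}\leq\binom d{\lfloor d/2\rfloor}<k$ gives $d\leq2L$. Thus $3n\geq16L\geq8d$.

\section{Conclusion}

The weighting argument shows slightly more than a bound on size: the characteristic vectors of every induced-$\D$-saturated family span $\mathbb R^n$. It would be interesting to know which other posets have this property, since each of them has $\sat^*(n,\Po)\geq n$.

For antichains we have recovered $\sat^*(n,\A_{k+1})=kn-O(k\log k)$. We have not reproved the exact lower-order term, for which we refer to~\cite{BGJJ}.

\begin{thebibliography}{99}

\bibitem{AL}
R.~Aharoni and N.~Linial.
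Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas.
{\em Journal of Combinatorial Theory, Series A}, {\bf 43}: 196--204, 1986.

\bibitem{BGJJ}
P.~Bastide, C.~Groenland, H.~Jacob, and T.~Johnston.
Exact antichain saturation numbers via a generalisation of a result of Lehman-Ron.
{\em Combinatorial Theory}, {\bf 4}, 2024. arXiv:2207.07391.

\bibitem{CS}
D.~Chakrabarty and C.~Seshadhri.
Directed hypercube routing, a generalized Lehman-Ron theorem, and monotonicity testing.
arXiv:2409.02206, 2024.

\bibitem{CFLS}
R.~A. \c{C}i\c{c}eksiz, V.~Falgas-Ravry, S.~Lato, and M.~Sharifzadeh.
Induced poset saturation in the hypergrid.
arXiv:2604.12641, 2026.

\bibitem{Dilworth}
R.~P. Dilworth.
A decomposition theorem for partially ordered sets.
{\em Annals of Mathematics}, {\bf 51}(1): 161--166, 1950.

\bibitem{DHL}
D.~Duffus, D.~Howard, and I.~Leader.
The width of downsets.
arXiv:1710.05714, 2017.

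\bibitem{EHM}
P.~Erd\H{o}s, A.~Hajnal, and J.~W. Moon.
A problem in graph theory.
{\em The American Mathematical Monthly}, {\bf 71}(10): 1107--1110, 1964.

\bibitem{Ferrara}
M.~Ferrara, B.~Kay, L.~Kramer, R.~R. Martin, B.~Reiniger, H.~C. Smith, and E.~Sullivan.
The saturation number of induced subposets of the Boolean lattice.
{\em Discrete Mathematics}, {\bf 340}(10): 2479--2487, 2017.

\bibitem{Gerbner}
D.~Gerbner, B.~Keszegh, N.~Lemons, C.~Palmer, D.~P\'alv\"olgyi, and B.~Patk\'os.
Saturating Sperner families.
{\em Graphs and Combinatorics}, {\bf 29}(5): 1355--1364, 2013.

\bibitem{Harper}
L.~H. Harper.
Optimal assignments of numbers to vertices.
{\em Journal of the Society for Industrial and Applied Mathematics}, {\bf 12}: 131--135, 1964.

\bibitem{Hart}
S.~Hart.
A note on the edges of the $n$-cube.
{\em Discrete Mathematics}, {\bf 14}: 157--163, 1976.

\bibitem{Ivan}
M.-R. Ivan.
Minimal diamond-saturated families.
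arXiv:2110.01118, 2021.

\bibitem{IJlinear}
M.-R. Ivan and S.~Jaffe.
The saturation number for the diamond is linear.
{\em Bulletin of the London Mathematical Society}, {\bf 58}, 2026. arXiv:2507.05122.

\bibitem{IJexact}
M.-R. Ivan and S.~Jaffe.
The exact saturation number for the diamond.
arXiv:2604.06521, 2026.

\bibitem{LR}
E.~Lehman and D.~Ron.
On disjoint chains of subsets.
{\em Journal of Combinatorial Theory, Series A}, {\bf 94}: 399--404, 2001.

\bibitem{MSW}
R.~R. Martin, H.~C. Smith, and S.~Walker.
Improved bounds for induced poset saturation.
arXiv:1908.01108, 2019.

\bibitem{Seymour}
P.~D. Seymour.
On the two-colouring of hypergraphs.
{\em The Quarterly Journal of Mathematics}, {\bf 25}: 303--312, 1974.

\end{thebibliography}

\end{document}
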